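\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumerate,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
  \newtheorem*{definition*}{Definition}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\cond}[1]{\textup{(#1)}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\m}{\mathfrak m}
\newcommand{\X}{\mathscr X}
\newcommand{\hX}{\widehat{\mathscr X}}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
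\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}

\begin{document}
\title{Formal GAGA for Good Moduli Spaces via Projective Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formal GAGA theorem of Geraschenko and
Zureick-Brown. The vector bundles it requires are constructed directly, as
projective covers, so the same argument proves their conjecture (a theorem of
Alper, Hall, and Rydh) without deformation theory or Tannaka duality.
\end{abstract}
\maketitle

\section{Introduction}

Alper's good moduli spaces abstract the main feature of quotients by linearly
reductive groups, which is that taking invariants is exact. We need only the
affine case.

\begin{definition*}[{\cite[Definition 4.1]{Alp13}}]
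A quasi-compact, quasi-separated algebraic stack $\X$ has \emph{good moduli
space} $\Spec A$ if $\Gamma(\X,\O_\X)=A$ and $\Gamma(\X,-)$ is exact on
quasi-coherent sheaves.
\end{definition*}

On such a stack, vector bundles are projective objects of $\QCoh(\X)$. If $A$
is complete local and there are enough of them, formal sheaves can be
algebraized by successive approximation. The difficulty is to produce the
vector bundles. Earlier proofs obtain them from a quotient presentation, or by
deforming and algebraizing bundles on a closed substack. We instead construct
projective coherent sheaves by linear algebra, and observe that they are
locally free when the diagonal is affine.

As usual, $\X$ has the \emph{resolution property} if each coherent sheaf is a
quotient of a vector bundle. When $A$ is local, $\X$ has exactly one closed
point (Lemma \ref{L:basic}).

\begin{theorem}\label{T:main}
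Let $(A,\m)$ be a complete Noetherian local ring, and let $\X$ be a Noetherian
algebraic stack (for instance, one of finite type over $A$) with good moduli
space $\Spec A$. Write $\X_0$ for the closed fiber and $\hX$ for the $\m$-adic
completion.
\begin{enumerate}[i.]
\item Completion $\Coh(\X)\to\Coh(\hX)$ is a fully faithful functor.
\item These three conditions are equivalent:
  \begin{itemize}
  \setlength{\itemindent}{2em}
  \item[\cond{quot}] $\X\cong[U/GL_n]$ for an affine scheme $U$ and some $n$.
  \item[\cond{quot$'$}] $\X\cong[V/G]$ for an algebraic space $V$ and an affine
    algebraic group $G$.
  \item[\cond{diag}] The diagonal of $\X$ is affine.
  \end{itemize}
  They imply the next two, which are equivalent to each other:
  \begin{itemize}
  \setlength{\itemindent}{2em}
  \item[\cond{res}] The resolution property holds for $\X$.
  \item[\cond{res$'$}] Each coherent sheaf on $\X_0$ is a quotient of a vector
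    bundle on $\X$.
  \end{itemize}
  These in turn imply
  \begin{itemize}
  \setlength{\itemindent}{2em}
  \item[\cond{GAGA}] Completion $\Coh(\X)\to\Coh(\hX)$ is an equivalence of
    categories.
  \end{itemize}
  Finally, \cond{res} implies \cond{quot$'$} when the stabilizer of the closed
  point is affine.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{T:main} contains the whole of \cite[Theorem 1.1]{GZB15}. There,
part (ii) assumes the resolution property for $\X_0$, which we do not need. In
place of \cond{diag}, that theorem asserts that \cond{GAGA} implies
\cond{res$'$} for stacks with affine diagonal; we prove that these stacks
satisfy \cond{res$'$} outright. The resulting implication
\cond{diag}$\Rightarrow$\cond{GAGA} is \cite[Conjecture 5.8]{GZB15}.
\end{remark}

\begin{remark}[Related work]
The proof of Geraschenko and Zureick-Brown \cite{GZB15} uses flatness of
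$\hX\to\X$ as a morphism of ringed topoi, kernels in $\Coh(\hX)$, obstruction
theory for vector bundles, vanishing of higher cohomology, and a flatness
criterion on stacks. It quotes \cond{quot}$\Rightarrow$\cond{res} from Gross
\cite{Gro17} (the result goes back to Thomason \cite{Tho87}) and
\cond{res}$\Rightarrow$\cond{quot$'$} from Totaro \cite{Tot04}.

Alper, Hall, and Rydh proved that \cond{diag} implies all the other conditions,
first over a field \cite{AHR20} and then in general
\cite[Theorem 1.6 and Corollary 1.7]{AHR25}. Their route passes through
deformation theory, coherent completeness along the closed point, and Tannaka
duality, together with either a slice theorem or an effectivity theorem for
formal stacks. It also yields much that we do not address.

None of these tools is used below. The statement of Theorem \ref{T:main} is
known from the works just cited, and our contribution is the proof. Its core,
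which to our knowledge is new, is the direct argument for
\cond{diag}$\Rightarrow$\cond{res} in Lemmas \ref{L:lift} and \ref{L:cover}.
This one argument replaces both \cond{quot}$\Rightarrow$\cond{res} and
\cond{GAGA}$\Rightarrow$\cond{res$'$}.
\end{remark}

\begin{remark}[Borrowed ideas]
Lemma \ref{L:basic} collects facts from \cite[\S4]{Alp13}. Generating sheaves
by duals of finite pieces of the regular representation, as in Lemma
\ref{L:lift}, is familiar for Adams Hopf algebroids \cite[\S1.4]{Hov04}, where
the pieces are assumed to be locally free. The lifting property in that lemma
was suggested by the link between dualizability of a category and exactness of
its products \cite{Ste23}. Lemma \ref{L:cover} adapts the standard treatment of
projective covers in Krull--Schmidt categories \cite{Kra15}. The use of $\sHom$
in part (i) and the first step of \cond{res}$\Rightarrow$\cond{GAGA} follow
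\cite{GZB15}, as does \cond{quot$'$}$\Rightarrow$\cond{quot}. Our proof of
\cond{res}$\Rightarrow$\cond{quot$'$} is Totaro's \cite[\S4]{Tot04}, shortened
by choosing a minimal kernel at the outset in place of his Noetherian
induction.
\end{remark}

\tableofcontents

\section{Terminology}\label{S:terminology}

Stacks are quasi-separated, but their diagonals need not be separated. As in
\cite{GZB15}, an \emph{affine algebraic group} means a flat subgroup scheme of
some $GL_n=GL_{n,A}$. We abbreviate $\Gamma(\X,-)$ to $\Gamma$, put
$\M^\vee=\sHom(\M,\O_\X)$, and fix a smooth surjection
\[
  f\colon T\to\X
\]
from an affine scheme. Under \cond{diag}, the morphism $f$ is affine.

Let $\X_n\subseteq\X$ be cut out by $\m^{n+1}$. Following \cite[\S2]{GZB15} and
\cite[Theorem 2.3]{Con}, we identify $\Coh(\hX)$ with
$\varprojlim\Coh(\X_n)$. An object is thus a sequence of coherent sheaves
$\F_n$ with isomorphisms $\F_{n+1}/\m^{n+1}\F_{n+1}\cong\F_n$, and the
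completion of $\F$ is $\widehat\F=\{\F/\m^{n+1}\F\}$.

We take the following general facts for granted.
\begin{enumerate}[(F1)]
\item On a Noetherian stack, a quasi-coherent sheaf is the filtered union of
  its coherent subsheaves (\cite[Proposition 15.4]{LMB},
  \cite[Tag 0GRF]{Stacks}), and $\Gamma$ commutes with filtered colimits of
  quasi-coherent sheaves.
\item A finite commutative algebra over a henselian (e.g.~complete) local ring
  is a finite product of local rings \cite[Tag 04GG]{Stacks}.
\item (Serre's criterion.) A quasi-compact, quasi-separated algebraic space is
  affine if its global sections functor is exact on quasi-coherent sheaves
  \cite[Theorem 4.3.1]{Alp14}.
\item A monomorphism of finite type is quasi-affine, by Zariski's main theorem.
  If $j$ is quasi-affine and $\W$ is quasi-coherent, then $j^*j_*\W\to\W$ is
  surjective \cite[II.5.1.2]{EGA}.
\item A group of finite type over a field is affine if it has a
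  finite-dimensional representation with finite kernel. If it is affine, it has
  a faithful finite-dimensional representation.
\end{enumerate}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Throughout this section, $\X$ and $A$ are as in Theorem \ref{T:main}.

\begin{lemma}\label{L:basic}
Let $\F$ be a coherent sheaf on $\X$.
\begin{enumerate}[(a)]
\item $\Gamma(\m^n\F)=\m^n\Gamma(\F)$ and
  $\Gamma(\F/\m^n\F)=\Gamma(\F)/\m^n\Gamma(\F)$.
\item $\Gamma(\F)$ is a finite $A$-module.
\item Vector bundles are projective in $\QCoh(\X)$.
\item There is a closed point $x$ of $\X_0$ which lies in every non-empty
  closed subset of $|\X|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Generators of $\m^n$ give a surjection $\F^{\oplus r}\to\m^n\F$, and
$\Gamma$ is exact.

(b) The subsheaf $\F'\subseteq\F$ generated by all global sections is generated
by finitely many of them, since $\X$ is Noetherian. The surjection
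$\O_\X^{\oplus r}\to\F'$ gives a surjection
$A^{\oplus r}\to\Gamma(\F')=\Gamma(\F)$.

(c) For a vector bundle $\V$, the functor $\Hom(\V,-)=\Gamma(\V^\vee\otimes-)$
is exact.

(d) If $Z$ and $Z'$ were disjoint non-empty closed substacks, the local ring
$A$ would surject onto the product $\Gamma(\O_Z)\times\Gamma(\O_{Z'})$ of two
non-zero rings, which is impossible. By (a), $\X_0$ is non-empty, and any closed
point of it will do.
\end{proof}

\begin{lemma}\label{L:lift}
Assume \cond{diag}. For each coherent sheaf $\F$ there is a surjection
$\pi\colon\cP\to\F$, with $\cP$ coherent, which factors through every
surjection $\Q\to\F$ of quasi-coherent sheaves.
\end{lemma}

\begin{proof}
Let $\epsilon\colon f^*f_*\O_T\to\O_T$ be the counit. As $f$ is affine, the
projection formula $\F\otimes f_*\O_T\cong f_*f^*\F$ holds, so the map
\[
  \Gamma(\F\otimes f_*\O_T)\to\Gamma(T,f^*\F),\qquad
  t\mapsto(1\otimes\epsilon)(f^*t)
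\]
is bijective. Choose generators $s_1,\dots,s_r$ of $f^*\F$. By (F1), they are
the images of sections $t_1,\dots,t_r\in\Gamma(\F\otimes\M)$ for some coherent
$\M\subseteq f_*\O_T$. Contraction with these sections defines
\[
  \pi\colon\cP=(\M^\vee)^{\oplus r}\to\F,\qquad
  (\lambda_i)\mapsto\sum_i(1\otimes\lambda_i)(t_i).
\]
Since $f$ is flat, $f^*(\M^\vee)=(f^*\M)^\vee$. The restriction of $\epsilon$
to $f^*\M$ is a section of this sheaf, and the $i$th component of $f^*\pi$
sends it to $s_i$. Hence $\pi$ is surjective.

If $\Q\to\F$ is surjective, then so is
$\Gamma(\Q\otimes\M)\to\Gamma(\F\otimes\M)$. Contraction with lifts of the
$t_i$ gives a map $\cP\to\Q$ lifting $\pi$.
\end{proof}

\begin{lemma}\label{L:cover}
In Lemma \ref{L:lift}, one can take $\cP$ to be a vector bundle.
\end{lemma}

\begin{proof}
If a proper direct summand of $\cP$ surjects onto $\F$, replace $\cP$ by that
summand. This preserves the lifting property. The sums of the discarded
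complements form an ascending chain, so after finitely many steps no proper
summand surjects onto $\F$.

We claim that every surjection $q\colon\Q\to\cP$ in $\QCoh(\X)$ now splits.
Lifting $\pi$ through $\pi q$ gives $\sigma\colon\cP\to\Q$ such that
$e=q\sigma$ satisfies $\pi(1-e)=0$. The commutative $A$-algebra
$A[e]\subseteq\End(\cP)$ is finite by Lemma \ref{L:basic}(b), so it is a
product of local rings by (F2). In each factor, $e$ or $1-e$ is a unit. Thus
there is an $e$-stable decomposition $\cP=\cP'\oplus\cP''$ with $e$ invertible
on $\cP'$ and $1-e$ invertible on $\cP''$. Then $\pi(\cP'')=0$, so $\cP'$
surjects onto $\F$, and therefore $\cP'=\cP$. The map $\sigma e^{-1}$
splits $q$.

So $\cP$ is projective in $\QCoh(\X)$. As $f$ is affine,
$\Hom(f^*\cP,-)=\Hom(\cP,f_*-)$ is exact on $\QCoh(T)$. Hence $f^*\cP$ is given
by a finite projective module, and $\cP$ is a vector bundle.
\end{proof}

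\step{Proof of Theorem \ref{T:main}}
Part (i): Let $\F$ and $\G$ be coherent, and put $\cH=\sHom(\F,\G)$. The natural
map of lisse-\'etale sheaves
\[
  \varprojlim\cH/\m^n\cH\to\varprojlim\sHom(\F,\G/\m^n\G)
\]
is an isomorphism. Indeed, on a smooth affine chart $\Spec R$, where $\F$ and
$\G$ are finite modules $M$ and $N$, it is the map
$\Hom_R(M,N)^\wedge\to\Hom_R(M,\widehat N)$, whose two sides are left exact in
$M$ and agree for $M$ finite free. Taking global sections and using Lemma
\ref{L:basic}(a,b) and the completeness of $A$, we get
\[
  \Hom(\F,\G)=\Gamma(\cH)=\varprojlim\Gamma(\cH/\m^n\cH)
  =\varprojlim\Hom(\F,\G/\m^n\G)=\Hom(\widehat\F,\widehat\G).
\]

\step{\cond{res}$\Leftrightarrow$\cond{res$'$}}
Condition \cond{res$'$} is a special case of \cond{res}. Conversely, let $\F$
be coherent. By Lemma \ref{L:basic}(c), a surjection $\V\to\F/\m\F$ from a
vector bundle lifts to $\V\to\F$. The cokernel $\C$ satisfies $\C=\m\C$, so its
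support misses $\X_0$, and $\C=0$ by Lemma \ref{L:basic}(d).

\step{\cond{res}$\Rightarrow$\cond{GAGA}}
By (i), it is enough to algebraize a given system $\{\F_n\}$. Choose a
surjection $\V\to\F_0$ from a vector bundle, and lift it to compatible maps
$\V\to\F_n$ by Lemma \ref{L:basic}(c). These are surjective because $\m$ acts
nilpotently on $\F_n$. Their kernels satisfy
\begin{equation}\label{E:kernels}
  \K_n=\K_{n+1}+\m^{n+1}\V. \tag{$*$}
\end{equation}
Let $\K$ be the largest coherent subsheaf of $\V$ contained in every $\K_n$; it
exists as $\X$ is Noetherian. We show that $\K_n=\K+\m^{n+1}\V$ for each $n$,
which says exactly that $\{\F_n\}$ is the completion of $\V/\K$.

Fix $n$ and a surjection $w_n\colon\W\to\K_n$ from a vector bundle. Put
$H=\Hom(\W,\V)$ and $H_i=\Hom(\W,\K_i)\subseteq H$. By \eqref{E:kernels} and
Lemma \ref{L:basic}(a,c), we have $H_i=H_{i+1}+\m^{i+1}H$. For $i\ge n$ we may
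therefore choose successively $w_{i+1}\in H_{i+1}$ congruent to $w_i$ modulo
$\m^{i+1}H$. The finite $A$-module $H$ is complete, so there is $w\in H$ with
$w-w_i\in\m^{i+1}H$ for all $i\ge n$. Then $w$ lies in every $H_i$, so
$w(\W)\subseteq\K$, and
\[
  \K_n=w_n(\W)\subseteq\K+\m^{n+1}\V\subseteq\K_n.
\]

\step{\cond{quot$'$}$\Rightarrow$\cond{quot}$\Rightarrow$\cond{diag}$\Rightarrow$\cond{res}}
If $\X=[V/G]$ with $G\subseteq GL_n$, then $\X\to BG\to BGL_n$ is faithful, so
the corresponding $GL_n$-torsor $U\to\X$ is an algebraic space. Since $U\to\X$
is affine, $\Gamma(U,-)$ is exact, and $U$ is affine by (F3). This gives
\cond{quot}. If $\X=[U/GL_n]$ with $U$ affine, the diagonal of $\X$ pulls back
to the morphism of affine schemes $GL_n\times_AU\to U\times_AU$, which gives
\cond{diag}. The last implication is Lemmas \ref{L:lift} and \ref{L:cover}.

\step{\cond{res}$\Rightarrow$\cond{quot$'$} when $x$ has affine stabilizer}
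Let $I\to T$ be the pullback of the inertia stack. It is a Noetherian algebraic
space of finite type over $T$, and its fiber $I_t$ at a geometric point
$t\colon\Spec k\to T$ is the stabilizer of $f(t)$. For a vector bundle $\E$ on
$\X$, the kernel $N(\E)$ of $I\to GL(f^*\E)$ is a closed subspace of $I$, and
$N(\E\oplus\E')=N(\E)\cap N(\E')$. Choose $\E$ with $N=N(\E)$ minimal. Then $N$
acts trivially on the pullback of every vector bundle on $\X$.

We claim that \emph{$N_t$ is trivial whenever $I_t$ is affine}. Let $\W$ be a
faithful representation of $I_t$. The morphism
$j\colon BI_t\to\X\times_A\Spec k\to\X$ is a monomorphism of finite type
followed by an affine morphism, so $j^*j_*\W\to\W$ is surjective by (F4). By
(F1) and \cond{res}, $j_*\W$ is a quotient of a direct sum of vector bundles.
Hence $N_t$ acts trivially on $\W$, which proves the claim.

The locus in $T$ where $\dim N_t>0$ is closed, by semicontinuity of fiber
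dimension along the identity section \cite[IV.13.1.3]{EGA}. It is the preimage
of a subset of $|\X|$, which is therefore closed. That subset misses $x$ by the
claim, so it is empty by Lemma \ref{L:basic}(d). Thus every $N_t$ is finite,
every $I_t$ is affine by (F5), and every $N_t$ is trivial by the claim. It
follows that $N\to T$ is a monomorphism \cite[IV.17.2.6]{EGA}; having a section,
it is an isomorphism. Since $\X$ is connected, $\E$ has constant rank $n$. We
have shown that its frame bundle $U$ has trivial inertia, so $U$ is an algebraic
space and $\X=[U/GL_n]$.

\step{\cond{diag}$\Rightarrow$\cond{quot$'$}}
Under \cond{diag}, all stabilizers are affine and \cond{res} holds, so the
previous step applies. \hfill$\square$

\begin{remark}\label{R:henselian}
Outside of part (i) and \cond{res}$\Rightarrow$\cond{GAGA}, completeness was
used only through (F2). All the other implications therefore hold over any
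henselian Noetherian local ring.
\end{remark}

\begin{remark}
The stabilizer hypothesis cannot be removed: for an elliptic curve $E$ over a
field, $BE$ satisfies \cond{res} but not \cond{diag}. For stacks without
affine diagonal, \cond{GAGA} itself can fail
\cite[Examples 5.3 and 5.4]{GZB15}.
\end{remark}

\section{Application to local quotient presentations}

Because Lemma \ref{L:cover} works over a henselian ring, one reaches an \'etale
neighborhood without Artin approximation. We thus recover the following result
of Alper, Hall, and Rydh \cite{AHR25}. It is \cite[Proposition 6.1]{GZB15}
without the hypotheses on the fiber and on formal GAGA.

\begin{proposition}
Let $\X\to X$ be a good moduli space morphism of finite type with affine
diagonal, where $X$ is a locally Noetherian scheme. Each point $p\in X$ has an
\'etale neighborhood $X'\to X$ such that $\X\times_XX'\cong[U/GL_n]$ for an
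affine scheme $U$.
\end{proposition}

\begin{proof}
We may take $X$ to be affine. Write $\Spec\O_{X,p}^h=\varprojlim X_i$, where
the $X_i$ are affine \'etale neighborhoods of $p$. Good moduli spaces commute
with base change \cite[Proposition 4.7(i)]{Alp13}, so by Remark
\ref{R:henselian} the stack $\X\times_X\Spec\O_{X,p}^h$ carries a vector bundle
of constant rank with affine frame bundle. Being finitely presented, this bundle
comes from a vector bundle of the same rank on some $\X\times_XX_i$. Let $U_j$
be the frame bundle of its pullback to $\X\times_XX_j$, for $j\ge i$. The $U_j$
are quasi-compact and quasi-separated, the transition maps are affine, and the
limit is an affine scheme. By \cite[Theorem C]{Ryd15}, the terms of such a
system are eventually affine. Take $X'=X_j$ for $j$ large.
\end{proof}

\begin{thebibliography}{AHR25}

\bibitem[AHR20]{AHR20} J.~Alper, J.~Hall, and D.~Rydh, \emph{A Luna \'etale
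slice theorem for algebraic stacks}, Ann. of Math. (2) \textbf{191} (2020),
675--738.

\bibitem[AHR25]{AHR25} J.~Alper, J.~Hall, and D.~Rydh, \emph{The \'etale local
structure of algebraic stacks}, arXiv:1912.06162, version of March 2025.

\bibitem[Alp13]{Alp13} J.~Alper, \emph{Good moduli spaces for Artin stacks},
Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[Alp14]{Alp14} J.~Alper, \emph{Adequate moduli spaces and geometrically
reductive group schemes}, Algebr. Geom. \textbf{1} (2014), 489--531.

\bibitem[Con]{Con} B.~Conrad, \emph{Formal GAGA on Artin stacks}, notes, 2005.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique}, Publ. Math. IH\'ES, 1960--1967.

\bibitem[Gro17]{Gro17} P.~Gross, \emph{Tensor generators on schemes and stacks},
Algebr. Geom. \textbf{4} (2017), 501--522.

\bibitem[GZB15]{GZB15} A.~Geraschenko and D.~Zureick-Brown, \emph{Formal GAGA
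for good moduli spaces}, Algebr. Geom. \textbf{2} (2015), 214--230;
arXiv:1208.2882.

\bibitem[Hov04]{Hov04} M.~Hovey, \emph{Homotopy theory of comodules over a Hopf
algebroid}, Contemp. Math. \textbf{346} (2004), 261--304.

\bibitem[Kra15]{Kra15} H.~Krause, \emph{Krull--Schmidt categories and projective
covers}, Expo. Math. \textbf{33} (2015), 535--549.

\bibitem[LMB]{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques},
Springer, 2000.

\bibitem[Ryd15]{Ryd15} D.~Rydh, \emph{Noetherian approximation of algebraic
spaces and stacks}, J. Algebra \textbf{422} (2015), 105--147.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem[Ste23]{Ste23} G.~Stefanich, \emph{Classification of fully dualizable
linear categories}, arXiv:2307.16337.

\bibitem[Tho87]{Tho87} R.~W.~Thomason, \emph{Equivariant resolution,
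linearization, and Hilbert's fourteenth problem over arbitrary base schemes},
Adv. Math. \textbf{65} (1987), 16--34.

\bibitem[Tot04]{Tot04} B.~Totaro, \emph{The resolution property for schemes and
stacks}, J. Reine Angew. Math. \textbf{577} (2004), 1--22.

\end{thebibliography}
\end{document}
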